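\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ub}{\bar U}
\newcommand{\hb}{\bar h}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Unbounded drift of piston-driven shocks]{Unbounded drift of shock waves under bounded vibrations of a piston in isentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A piston advancing into a gas at constant speed drives a shock wave. We ask how far the shock can be displaced when the piston vibrates about its uniform motion. For convex scalar conservation laws, the corresponding displacement is at most a fixed multiple of the amplitude. We prove that this fails for the isentropic Euler equations, for every $\gamma>1$, every shock strength and every bounded entropy solution, with vacuum allowed.

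If the piston repeats one kick of arbitrarily small height $\eps$ at suitable integer times, then the largest lead of the shock up to time $t$ is at least of order $\eps\log t/\log\log t$. For random kicks the lead is almost surely unbounded. A vibration of period $\ell$ can produce a lead of order $\eps\log\ell/\log\log\ell$, so the shift caused by time-periodic boundary data cannot be bounded in terms of their amplitude. The mechanism is a cascade. A long train of kicks acts as a single slow kick of twice the height, and this doubling can be iterated.
\end{abstract}

\maketitle

\section{Introduction}

We consider the piston problem for the isentropic Euler equations:
\begin{align}
\rho_t+m_x=0,\qquad m_t+(\rho u^2+p(\rho))_x&=0, && x>Y(t),\ t>0,\label{euler}\\
m&=\rho Y'(t), && x=Y(t),\label{bc}\\
U(x,0)&=U_0(x), && x>0.\label{ic}
\end{align}
Here $U=(\rho,m)$, $m=\rho u$, and $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The coordinates move with the mean velocity of the piston, so $Y$ is the deviation of the piston from uniform motion. It is bounded and Lipschitz, and $Y(0)=0$. Given $\rho_+\in(0,1)$, put
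\[
\Delta=1-\rho_+,\qquad s=\Big(\frac{\rho_+(p(1)-p(\rho_+))}{\Delta}\Big)^{1/2}\in(0,1),\qquad m_+=-s\Delta .
\]
For $Y\equiv0$ and $U_0\equiv U_+:=(\rho_+,m_+)$, the problem is solved by the shock wave
\begin{equation}\label{shock}
U=\Ub:=(1,0)\quad\text{for }0<x<st,\qquad U=U_+\quad\text{for }x>st .
\end{equation}
Up to a choice of units, every shock driven by a uniformly moving piston has this form \cite{CF}. We assume that $U_0=U_+$ for large $x$, and we study the effect of $Y$ on the position of the shock.

For convex scalar laws the corresponding question is well understood. Space-periodic perturbations shift a shock by a finite amount \cite{XYY,YY}. More generally, a perturbation with a bounded primitive displaces the shock by at most a fixed multiple of the supremum of that primitive; see Ding, Yuan and Yuan \cite{DYY} and the references there. The work closest to ours is that of Y.~Yuan \cite{Y}. Motivated by the piston problem, it asks whether the waves emitted by a time-periodic boundary can have a resonant cumulative effect on a shock, recalling the resonant interactions found in gas dynamics by Majda and Rosales \cite{MR}. For scalar laws the answer given in \cite{Y} is negative. The shift of an inviscid shock leaving the boundary converges, and the boundary contributes the maximum of the accumulated excess influx divided by the jump. The analogous contribution for \eqref{euler}--\eqref{ic} would be $\max Y/\Delta$.

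For the system, global solutions of piston problems have been constructed in $BV$ \cite{NS,A} and in $L^\infty$ \cite{T}; see \cite{CLPZ} for further references. Time-periodic boundary data have been treated mainly in bounded domains \cite{HY,Q,QWYZ}. To our knowledge, it was not known whether a persistent bounded vibration leaves the shock \eqref{shock} within a bounded distance of $x=st$.

We show that it need not. The piston will only repeat one fixed kick of height $\eps$, at some of the integer times. However small $\eps$ is, the timing of the kicks can drive the shock arbitrarily far ahead, and random timing does so almost surely. Thus the unbounded amplification that is excluded for scalar laws does occur in gas dynamics.

The mechanism can be described informally as follows. A train of widely spaced kicks emits a sawtooth wave. As in the scalar case, once this wave has decayed it has the effect of a piston held at its extreme position $\eps$. In addition, gas that carries a sawtooth is on average less dense than quiet gas with the same mean momentum flux, and the length gained in this way is another $\eps$. Seen from far away, a finite train is therefore one slow kick of height $2\eps$. A train of such trains has height $4\eps$, and so on. Each step roughly squares the time scale, which leads to logarithmic growth. A mean rarefaction near an oscillating plate is known in nonlinear acoustics; see the numerical study of Yano and Inoue \cite{YI}. We are not aware of earlier work on its iteration.

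Our proof needs no $BV$ bounds, traces or uniqueness. It combines the primitives of mass and momentum with the weak entropies of Lions, Perthame and Tadmor \cite{LPT}. Three of its ingredients have known antecedents. The estimate along straight segments in Lemma \ref{lem-prim} is a version for the system of the easy half of the Lax formula \cite{L}. Testing an entropy inequality with a truncated primitive is an idea used by De Lellis, Otto and Westdickenberg for Burgers' equation \cite{DOW}. The determinant in Lemma \ref{lem-quiet} is the div--curl quantity of compensated compactness \cite{D}, which also underlies \cite{S}.

Section 2 contains the definitions and the theorems. Section 3 collects preliminary inequalities and constructs solutions. In Section 4 we derive estimates under the assumption that the drift is bounded. In Section 5 we prove the doubling property, which contradicts this assumption.

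\section{Main results}

\textit{Notations.} Let $\Omega=\{t>0,\ x>Y(t)\}$ and
\[
\theta=\frac{\gamma-1}{2},\qquad c=\rho^\theta,\qquad h=\frac c\theta,\qquad \hb=\frac1\theta,\qquad w=u+h,\qquad z=u-h .
\]
Thus $w=\hb$ and $z=-\hb$ at $\Ub$. The set $\K_K=\{|u|+h\le K\}$, with the vacuum $(0,0)$ included, is compact and convex in the variables $(\rho,m)$. We always take $K\ge\max\{1,\hb\}$.

Let $\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12$, and let $\nu$ be the probability measure on $(-1,1)$ proportional to $(1-\sigma^2)^\lambda d\sigma$. Then $\int\sigma^2d\nu=\theta/\gamma$. The weak entropy pairs are
\begin{equation}\label{pair}
\eta_g=\rho\int g(u+h\sigma)\,d\nu,\qquad q_g=\rho\int(u+c\sigma)\,g(u+h\sigma)\,d\nu ,
\end{equation}
and $\eta_g$ is convex when $g$ is convex \cite{LPT}.

Constants $C$, and those implied by $\lesssim$, depend only on $\gamma,\rho_+,K$. Constants $C_\gamma$ depend only on $\gamma$.

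\subsection{Entropy solutions}

We call $U$ an \emph{entropy solution with bound $K$} if the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item $|Y|,|Y'|\le K$, the values of $U$ and $U_0$ lie in $\K_K$, and $U=U_+$ for $x\ge K(1+t)$.
\item $U$ is a weak solution of \eqref{euler} and \eqref{ic}, and \eqref{bc} holds in the sense that
\[
\iint_\Omega(\rho\zeta_t+m\zeta_x)+\int_0^\infty\rho_0\,\zeta(x,0)\,dx=0\qquad\text{for all }\zeta\in C_c^1(\R^2).
\]
\item For every convex $g$, and every Lipschitz $\zeta\ge0$ that has compact support in $\{t>0\}$ and vanishes on the piston,
\begin{equation}\label{ent}
\iint_\Omega(\eta_g\zeta_t+q_g\zeta_x)\ge0 .
\end{equation}
\item If $g$ is also even, then $\zeta$ in \eqref{ent} need not vanish on the piston, provided that its support meets the piston only within an open time interval on which $Y=0$.
\end{enumerate}
Condition (E4) says that a piston at rest is a reflecting wall: for even $g$, the flux $q_g$ vanishes when $u=0$. An \emph{entropy solution} is one with some bound $K$. We use the representative that is weakly continuous in time.

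\begin{lemma}[Existence]\label{lem-exist}
Suppose that $U_0$ has bounded density and velocity and equals $U_+$ for large $x$. For every $Y\in W^{1,\infty}(0,\infty)$ with $Y(0)=0$ there is an entropy solution. Its bound depends only on $\gamma$, $U_0$ and an upper bound for $\|Y\|_{W^{1,\infty}}$.
\end{lemma}

This follows from the theory of the Cauchy problem; see Section \ref{sec-exist}.

\subsection{Drift of the shock}

The front of the disturbed gas and the shift due to the initial excess mass are
\[
X(t)=\min\{x\ge Y(t):\ U(\cdot,t)=U_+\text{ a.e. on }(x,\infty)\},\qquad x_*=\frac1\Delta\int_0^\infty(\rho_0-\rho_+)\,dx .
\]
A \emph{kick of height $\eps$} is a Lipschitz function $\beta$ supported in $[0,1]$ with $\max\beta=\eps>0$. A sequence $\omega=(\omega_i)_{i\ge0}$ of zeros and ones defines the motion
\[
Y_\omega(t)=\sum_{i\ge0}\omega_i\,\beta(t-i).
\]
The kicks do not overlap, so $Y_\omega$ and its derivatives obey the same uniform bounds as $\beta$.

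\begin{theorem}\label{thm-main}
Let $\gamma>1$ and $\rho_+\in(0,1)$, and let $\beta$ be any kick of height $\eps$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a sequence $\omega$, depending only on $\gamma$, such that every entropy solution with $Y=Y_\omega$ satisfies
\[
\sup_{\tau\le t}\,\big(X(\tau)-s\tau\big)\ge\frac{\eps}{C_\gamma}\,\frac{\log t}{\log\log t}\qquad\text{for all large }t .
\]
\item If $\omega$ contains every finite binary word, then every entropy solution with $Y=Y_\omega$ satisfies
\begin{equation}\label{unb}
\limsup_{t\to\infty}\,\big(X(t)-st\big)=+\infty .
\end{equation}
This holds almost surely if the $\omega_i$ are independent and take the value $1$ with a fixed probability in $(0,1)$.
\item Given $K$, for every sufficiently large integer $\ell$ there is an $\ell$-periodic $\omega$ such that every entropy solution with $Y=Y_\omega$ and bound $K$ satisfies
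\[
\limsup_{t\to\infty}\,\big(X(t)-st-x_*\big)\ge\frac{\eps}{C_\gamma}\,\frac{\log\ell}{\log\log\ell}.
\]
\item There is a smooth $Y$, tending to zero with all its derivatives as $t\to\infty$, for which every entropy solution satisfies \eqref{unb}. It can be chosen arbitrarily small in any $C^k$ norm.
\end{enumerate}
\end{theorem}

All four statements come from one theorem about a finite time interval. We say that the piston \emph{performs} the binary word $(v_0,\dots,v_{\T-1})$ from time $t_0$ with the kick $\beta$ if $Y(t_0+i+\tau)=v_i\beta(\tau)$ for $0\le\tau\le1$ and $0\le i<\T$.

\begin{theorem}\label{thm-word}
For each integer $N\ge2$ there is a binary word $V_N$, depending only on $N$ and $\gamma$, of length $\T_N\le N^{C_\gamma N}$, with the following property. Let $U$ be an entropy solution with bound $K$, and let $N\ge N_0(\gamma,\rho_+,K)$. Suppose that the piston performs $V_N$ from a time $t_0\ge\T_N^2$ with a kick of height $\eps\ge1/N$. Then there is $t\in[\frac{t_0}{10},\frac{4t_0}{1-s}]$ such that
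\begin{equation}\label{lead}
\int_{st+x_*+\eps N}^\infty\big(|\rho-\rho_+|+|m-m_+|\big)(x,t)\,dx>\rho_+\,\eps N .
\end{equation}
In particular $X(t)-st-x_*>\eps N$.
\end{theorem}

\begin{remark}
Apart from (E1), Theorem \ref{thm-word} assumes nothing about the motion before or after the word. By \eqref{lead}, the disturbance lying more than $\eps N$ ahead of the unperturbed shock has $L^1$ norm at least of order $\eps N$. The drift is therefore not due to a faint precursor.
\end{remark}

\begin{remark}
The bound in Lemma \ref{lem-exist} does not depend on $\omega$. Hence Theorem \ref{thm-main}(iii) rules out, for the Euler equations, every estimate of the shift under periodic forcing in terms of the sizes of $Y$ and its derivatives. In particular it rules out the analogue of the formula in \cite{Y}.
\end{remark}

\begin{remark}
We prove lower bounds only. We do not decide whether $X(t)-st$ stays bounded for one fixed periodic motion. The informal argument in Section 1 suggests that the largest possible growth for bounded $Y$ is of order $\log t$, but this is not proved here.
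\end{remark}

\section{Preliminaries and existence of solutions}

We use four functions of the state. With $\Sigma=\K_{\hb}=\{w\le\hb,\ z\ge-\hb\}$, they are
\begin{align*}
G&=\rho u^2+p(\rho)-p(1)-(\rho-1), & J&=(\rho-1)(p(\rho)-p(1))-\rho u^2,\\
E&=\rho\,(-\hb-z)_+, & D&=\operatorname{dist}(U,\Sigma).
\end{align*}
Since $p$ is strictly convex, $p'(1)=1$ and $p''(1)>0$, we have
\begin{equation}\label{Gsize}
|U-\Ub|^2\lesssim G\lesssim|U-\Ub|^2\qquad\text{on }\K_K .
\end{equation}
A function $\rho F(u,h)$ with $F\in C^1$ has partial derivatives $F-uF_u+\theta hF_h$ and $F_u$ with respect to $\rho$ and $m$. Therefore $\rho u^2$, $p$, $J$, and the pairs \eqref{pair} with $g\in C^1$, are Lipschitz on each $\K_K$, up to the vacuum.

\subsection{Primitives of mass and momentum}

Let $U$ be an entropy solution with bound $K$. By \eqref{euler} there are Lipschitz functions $\varphi,\psi$ on $\overline\Omega$ with
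\begin{equation}\label{prim}
\varphi_x=\rho-1,\qquad\varphi_t=-m,\qquad\psi_x=m,\qquad\psi_t=-(\rho u^2+p(\rho)-p(1)).
\end{equation}
We fix the additive constants by
\begin{equation}\label{far}
\varphi=-\Delta(x-st-x_*),\qquad\psi=-s\Delta(x-st-x_*)\qquad\text{for }x\ge K(1+t).
\end{equation}
The function $\mu=x+\varphi$ satisfies $\mu_x=\rho$ and $\mu_t=-m$. By (E2) it is constant on the piston, and by the definition of $x_*$ this constant is zero. Thus $\mu\ge0$ is the mass between the piston and $x$, and
\begin{equation}\label{wall}
\varphi(Y(t),t)=-Y(t).
\end{equation}
We regard $-\varphi(x,t)$ as the displacement of the piston as seen from the point $x$. Note also that
\begin{equation}\label{jac}
\varphi_t\psi_x-\varphi_x\psi_t=J,\qquad \mu_t\eta_g+\mu_xq_g=\rho\,(q_g-u\eta_g).
\end{equation}
By \eqref{pair}, the last expression is nonpositive when $g$ is nonincreasing.

\begin{lemma}\label{lem-prim}
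The functions $A=\psi+\varphi$ and $B=\psi-\varphi$ satisfy
\begin{equation}\label{AB}
A_t+A_x=B_t-B_x=-G\le0,\qquad B_x\ge-E .
\end{equation}
If a segment in $\overline\Omega$ runs from $Z$ to $Z'$ in time $\tau>0$ with speed $v\in[\frac12,2]$, then
\begin{equation}\label{segment}
A(Z')\le A(Z)+|v-1|\,|\varphi(Z')-\varphi(Z)|+C\tau(v-1)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identities follow from \eqref{prim}. Next,
\[
B_x=m-\rho+1=\rho(z+\hb)+\big[\rho(h-\hb)-\rho+1\big].
\]
The bracket is a convex function of $\rho$ that vanishes with its derivative at $\rho=1$. Hence $B_x\ge-E$. Finally, by \eqref{Gsize},
\[
(\partial_t+v\partial_x)(\psi+v\varphi)=-G+(v^2-1)(\rho-1)\le C(v-1)^2 .
\]
Integrating along almost every right translate of the segment and using continuity gives \eqref{segment}.
\end{proof}

\subsection{Inequalities in the state space}

Let $n=\lceil16(\lambda+1)\rceil$. We denote by $(\eta_-,q_-)$ the pair \eqref{pair} with $g(\xi)=(-\hb-\xi)_+^2$, and by $(\eta,q)$ the pair with the even convex function $g(\xi)=(|\xi|-\hb)_+^n$. Put
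\[
I=mq-(\rho u^2+p(\rho)-p(1))\,\eta ,
\]
so that $I=\psi_t\eta+\psi_xq$ along a solution.

\begin{lemma}\label{lem-state}
There are $\alpha=\alpha(\gamma)\ge1$ and positive constants $C_1,C_2$ such that, on $\K_K$ and for all $0<a\le1$,
\begin{gather}
\eta_-+|q_-|\lesssim G,\qquad E^\alpha\lesssim\rho\,(u\eta_--q_-),\label{st1}\\
D^\alpha\lesssim\eta,\qquad |q-\eta|\le a\eta+C_1a^{-1}I+Ca^{-1}E,\label{st2}\\
|U-\Ub|\le C_2(1-\rho)+CD,\qquad|U-\Ub|^4\le C_2J+CD .\label{st3}
\end{gather}
\end{lemma}

\begin{proof}
By continuity we may assume $\rho>0$. Since $E$ and $D$ are bounded, we may increase $\alpha$ when necessary.

\emph{Step 1. Proof of \eqref{st1}.} Let $d=(-\hb-z)_+\le|u|+|h-\hb|$. Then $\eta_-+|q_-|\lesssim\rho d^2\lesssim G$. Suppose $d>0$. With $g(\xi)=(-\hb-\xi)_+^2$,
\[
\rho(u\eta_--q_-)=\rho^2c\int_0^1\sigma\,[g(u-h\sigma)-g(u+h\sigma)]\,d\nu .
\]
The bracket is nonnegative. It is at least $\min\{d/2,h\}^2$ when $1-\sigma\le\frac12\min\{1,d/h\}$, and this set has $\nu$-measure $\gtrsim d^{\lambda+1}$. Since $\rho,d\gtrsim E$ and $c,h\gtrsim E^\theta$, we obtain \eqref{st1}.

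\emph{Step 2. The first inequality in \eqref{st2}.} Now let $d=(|u|+h-\hb)_+$. Restricting the integral in the same way gives $\eta\gtrsim\rho d^{\,n+\lambda+1}$. It remains to see that $D\lesssim\rho d$. If $\rho\le1$, reducing $|u|$ by $d$ gives a state in $\Sigma$. If $\rho>1$, then $D\le|U-\Ub|\lesssim|u|+h-\hb=d$.

\emph{Step 3. The second inequality in \eqref{st2}.} First consider a state in $\K_{3K}$ with $z\ge-\hb$. If $w\le\hb$, then $\eta=q=I=0$. Let $w>\hb$, so that $u>0$. Write $\av{\cdot}$ for the mean with respect to the probability measure proportional to $(u+h\sigma-\hb)_+^n\,d\nu$. Then
\[
q/\eta=u+c\av\sigma,\qquad I/\eta=\rho cu\av\sigma-p(\rho)+p(1).
\]
We claim that
\begin{equation}\label{claim}
|q/\eta-1|\lesssim|U-\Ub|,\qquad I/\eta\gtrsim|U-\Ub|^2 .
\end{equation}
Since $q/\eta$ is bounded, the first inequality needs proof only near $\Ub$. We use the fact that multiplying a probability density by an increasing function and renormalizing increases its mean, while a decreasing function decreases it.

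Suppose $z\ge\hb$. Such states stay away from $\Ub$. With $y=u-\hb\ge h$,
\[
\av\sigma\ge\frac1y\int\sigma(y+h\sigma)\,d\nu=\frac c{\gamma y}\ge\frac c{\gamma u}.
\]
Since $p=\rho c^2/\gamma$, we get $I/\eta\ge p(1)$, and \eqref{claim} holds.

Suppose $z<\hb$. Then $\tau_0=(w-\hb)/h<2$. The variable $\tau=1-\sigma$ has a density on $(0,\tau_0)$ proportional to
\[
\tau^\lambda(\tau_0-\tau)^{n-1}\cdot\frac{\tau_0-\tau}{2-\tau}\,(2-\tau)^{\lambda+1}.
\]
The factor after the dot is decreasing. Comparison with the beta distribution gives
\[
0\le1-\av\sigma\le\frac{\lambda+1}{n+\lambda+1}\,\tau_0\le\frac{\tau_0}{16}.
\]
This proves the first inequality in \eqref{claim}. For the second, let first $\rho\le1$. Then
\[
I/\eta\ge\tfrac78\rho cu+p(1)-p(\rho)\gtrsim|U-\Ub|^2,
\]
as one sees by treating $\rho\le\frac12$ and $\rho>\frac12$ separately. If $\rho>1$, put $e=h-\hb\in(0,h)$. The bounds $-\hb\le z<\hb$ give $e\le u<2h$ and $\tau_0\le2u/h$. From $dp=\theta\rho h\,dh$ we get $p(\rho)-p(1)\le\theta\rho(he-e^2/2)$. This bound increases with $e\le\min\{u,h\}$, so
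\[
\rho cu-p(\rho)+p(1)\ge\theta\rho\,(hu-he+e^2/2)\ge\theta\rho u^2/4 .
\]
Also $\rho cu(1-\av\sigma)\le\theta\rho u^2/8$. Hence $I/\eta\ge\theta\rho u^2/8\gtrsim|U-\Ub|^2$, because $\rho-1\lesssim e\le u$. This proves \eqref{claim}.

By \eqref{claim} and Young's inequality, for a suitable $C_1$ the function $|q-\eta|-a\eta-C_1a^{-1}I$ is nonpositive on $\K_{3K}\cap\{z\ge-\hb\}$. Its Lipschitz constant on $\K_{3K}$ is at most $C/a$. For $U\in\K_K$, the state $(\rho,m+E)$ lies in $\K_{3K}\cap\{z\ge-\hb\}$. This gives \eqref{st2}.

\emph{Step 4. Proof of \eqref{st3}.} On $\Sigma$ we have $\rho\le1$ and $|u|\le\hb-h=\int_\rho^1y^{\theta-1}dy$. Hence $|U-\Ub|\lesssim1-\rho$, and
\begin{align*}
J&\ge\rho\Big[\int_\rho^1y^{2\theta}dy\int_\rho^1y^{-2}dy-\Big(\int_\rho^1y^{\theta-1}dy\Big)^2\Big]\\
&=\frac\rho2\int_\rho^1\!\!\int_\rho^1\frac{(y_1^{\theta+1}-y_2^{\theta+1})^2}{y_1^2y_2^2}\,dy_1dy_2 .
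\end{align*}
The right side is $\gtrsim(1-\rho)^4$ for $\rho\ge\frac12$. It is positive on $(0,\frac12]$ and tends to $p(1)$ as $\rho\to0$. So \eqref{st3} holds on $\Sigma$, and it extends to $\K_K$ by Lipschitz continuity.
\end{proof}

\subsection{Existence of entropy solutions}\label{sec-exist}

We use two results of compensated compactness, valid for all $\gamma>1$ \cite{D,LPT,LPS}. Regions defined by Riemann invariants are understood to contain the vacuum.
\begin{enumerate}[label=(\alph*)]
\item For Cauchy data with values in a region $\{z\ge z_*,\ w\le w_*\}$, the vanishing viscosity method gives a weak solution with values in the same region. It satisfies the entropy inequalities, including the initial term, for all convex $g$. The construction preserves the symmetry $(\rho,m)(x)\mapsto(\rho,-m)(-x)$.
\item A sequence of weak solutions on an open set that satisfy these entropy inequalities and take values in a fixed $\K_K$ has an almost everywhere convergent subsequence.
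\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem-exist}]
Choose a region $\mathcal Z=\{z\ge z_*,\ w\le w_*\}$ containing the values of $U_0$, with $z_*+w_*\ge2\|Y'\|_\infty$. Replace $Y$ by its piecewise linear interpolant on a fine mesh. Consider a mesh interval on which the piston has speed $v$, and suppose that at its beginning the gas has values in $\mathcal Z$.

Reflect the gas across the piston, in the frame of the piston. This sends $(z,w)$ to $(2v-w,2v-z)$, so the extended data lie in $\{z\ge2v-w_*,\ w\le w_*\}$. Take the symmetric solution given by (a), and restrict it to the right of the piston. By symmetry no mass crosses the piston, and (E4) holds if the piston is at rest. By the relative energy inequality, the solution equals $U_+$ for large $x$.

The bound $z\ge z_*$ persists. To see this, test the entropy inequality for $g(\xi)=(z_*-\xi)_+^2$ with the mass $\mu$ between the piston and $x$, times a decreasing function of $t$. The entropy vanishes initially and for large $x$, and $\mu_t\eta_g+\mu_xq_g\le0$ by \eqref{jac}. Hence $\mu\eta_g=0$. Since $\rho=0$ almost everywhere on $\{\mu=0\}$, we get $\eta_g=0$.

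Thus the solution stays in the convex set $\mathcal Z$, and the construction can be repeated. The entropy inequalities on consecutive intervals combine by weak lower semicontinuity. The speed of propagation is bounded in terms of $\mathcal Z$. As the mesh size tends to zero, (b) gives a limit that satisfies (E1)--(E4).
\end{proof}

\section{Estimates under a bound on the drift}

We first define the words. Fix $N\ge2$ and let $W_0=(1)$, of length $T_0=1$. Given $W_k$, of length $T_k$, append zeros to it until its length is $P_k=N^{13}T_k$. Let $W_{k+1}$ consist of $N^5P_k$ consecutive copies of this padded word. Then
\[
T_{k+1}=N^5P_k^2=N^{31}T_k^2,\qquad T_k=N^{31(2^k-1)} .
\]
Put $\kappa=\lceil\log_2N\rceil+1$ and $L=T_\kappa$, so that $N^{31}\le L\le N^{124N}$. Let $r=\lceil3+\alpha(2\alpha+4)\rceil$, with $\alpha$ from Lemma \ref{lem-state}. The word $V_N$ consists of $L^{r-1}$ consecutive copies of $W_\kappa$. Its length is
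\[
\T=\T_N=L^r\le N^{124rN}.
\]

We prove Theorem \ref{thm-word} by contradiction. Until that proof is complete, we assume its hypotheses, put $M=\eps N\le KN$, and suppose that
\begin{equation}\label{H}\tag{H}
\int_{st+x_*+M}^\infty\big(|\rho-\rho_+|+|m-m_+|\big)\,dx\le\rho_+M\qquad\text{for }\frac{t_0}{10}\le t\le\frac{4t_0}{1-s}.
\end{equation}
Throughout, $N$ is large in terms of $\gamma,\rho_+,K$. No constant depends on $N$, $k$, $\beta$ or $t_0$. Note that $|x_*|\lesssim1$.

\subsection{Bounds on the primitives}

Let $\mathcal R=\{t_0/2\le t\le2t_0,\ Y(t)\le x\le\T\}$.

\begin{lemma}\label{lem-bound}
There is $H\lesssim N$ such that
\begin{equation}\label{bound}
|\varphi|+|\psi|\le H\quad\text{in }\mathcal R,\qquad-\varphi\le M\quad\text{in }\mathcal R\cap\{x\ge K\}.
\end{equation}
Moreover, for every interval $\mathcal I$,
\begin{equation}\label{strip}
\iint_{\mathcal R\cap\{t-x\in\mathcal I\}}G\lesssim N|\mathcal I| .
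\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the part of the line $x=st+x_*+M$ with $t$ in the range of \eqref{H}. By \eqref{far} and \eqref{H},
\begin{equation}\label{onGamma}
A\ge-(1+s)\Delta M-\rho_+M,\qquad B\le(1-s)\Delta M+\rho_+M\qquad\text{on }\Gamma .
\end{equation}
Take a point with $t_0/4\le t\le3t_0$ and $K\le x\le\T$. It lies to the left of $\Gamma$ because $t_0\ge\T^2$. The forward line of speed $1$ from this point meets $\Gamma$ at time $\frac{t-x+x_*+M}{1-s}$. The backward line of speed $-1$ meets $\Gamma$ at time $\frac{t+x-x_*-M}{1+s}$. Both segments stay in $\{x\ge K\}$. By \eqref{AB}, the inequalities \eqref{onGamma} therefore hold at the point as well. In particular
\[
-\varphi=(B-A)/2\le(\Delta+\rho_+)M=M .
\]

On $x=K$ we have $|A-B|=2|\varphi|\lesssim1$ by \eqref{wall}. Hence $|A|+|B|\lesssim N$ there, for $t_0/4\le t\le3t_0$. For $(x,t)\in\mathcal R$ with $x\ge K$, \eqref{AB} gives the two missing bounds,
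\[
A(x,t)\le A(K,t-x+K)\le CN,\qquad B(x,t)\ge B(K,t+x-K)\ge-CN .
\]
Lipschitz continuity covers $x<K$. This proves \eqref{bound}.

Finally, consider almost any line of speed $1$. The integral of $G\,dt$ over its part in $\mathcal R\cap\{x\ge K\}$ is the decrease of $A$, and so is at most $2H$. The part with $|x|\le K$ contributes at most $C$. Integrating over the lines gives \eqref{strip}.
\end{proof}

\subsection{A window almost free of incoming compression}

Waves reflected from the shock may violate the inequality $z\ge-\hb$. The next lemma selects a copy of $W_\kappa$ during which the violation is negligible.

\begin{lemma}\label{lem-window}
One of the copies of $W_\kappa$ in $V_N$ starts at a time $t_*$ such that
\begin{equation}\label{Esmall}
\iint_QE\le L^{-2\alpha-1},\qquad Q=\{t_*\le t\le t_*+2L,\ Y(t)\le x\le L\}\subset\mathcal R .
\end{equation}
\end{lemma}

\begin{proof}
Take a cutoff $0\le\chi\le1$ on $\overline\Omega$ with $|\nabla\chi|\lesssim1/\T$. We require that $\chi=1$ for $t_0\le t\le t_0+2\T$, $x\le\T/2$, and that its support lie in $\{t_0-\T\le t\le t_0+3\T,\ x\le\T\}\subset\mathcal R$. The function $\zeta=\chi\min\{\mu,2L\}$ vanishes on the piston. By (E3), \eqref{jac}, \eqref{st1} and \eqref{strip},
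\[
\iint_{\{\mu<2L\}}\chi\,\rho(u\eta_--q_-)\lesssim\frac L\T\iint_{\operatorname{supp}\chi}G\lesssim LN .
\]
By \eqref{bound}, $\mu=x+\varphi<2L$ in $\mathcal R\cap\{x\le L\}$. There are $L^{r-1}$ possible sets $Q$, and almost every point lies in at most two of them. By \eqref{st1}, one of them satisfies $\iint_QE^\alpha\lesssim L^{3-r}$. H\"older's inequality and the choice of $r$ give
\[
\iint_QE\lesssim L^2L^{(3-r)/\alpha}\le L^{-2\alpha-2},
\]
which implies \eqref{Esmall} for large $N$.
\end{proof}

\subsection{The quiet regions}

Fix $t_*$ and $Q$ as in Lemma \ref{lem-window}. We show that a long pause of the piston leaves a region of small energy. No bound on the waves emitted before or after the pause is required.

\begin{lemma}\label{lem-quiet}
Let $0\le k<\kappa$, $T=T_k$, $P=P_k$ and $\delta=N^{-3}$. Suppose that $[\tau,\tau+P]\subset[t_*,t_*+L]$ and that $Y=0$ on $[\tau+T,\tau+P]$. Then
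\[
\iint_{S_\tau}G\lesssim N^{-2}P,\qquad S_\tau=\Omega\cap\{\delta P\le t-\tau-x\le(1-\delta)P,\ x\le P\}.
\]
\end{lemma}

\begin{proof}
Translate time so that $\tau=0$. We have $P\ge N^{13}$ and $N^4P\le L$. Let
\[
S'=\Omega\cap\{\delta P/2\le t-x\le(1-\delta/2)P,\ x\le2P\}.
\]
On $S'$ we have $0<t\le3P$. Thus $S'\subset Q$. The closure of $S'$ meets the piston only at times in $(T,P)$.

\emph{Step 1. The solution is close to $\Sigma$ on $S'$.} Let $a=N^{-4}$. On $Q\cap\{t\ge0\}$ define
\[
\zeta=\Big[\min\{t-x-T,\ P-t+x\}-2at-C_1a^{-1}(\psi+H)-2K\Big]_+ ,
\]
and set $\zeta=0$ in the rest of $\overline\Omega$. Recall that $\psi+H\ge0$ in $Q$. Where $\zeta>0$ we therefore have
\[
T+2K<t-x<P-2K,\qquad T+K<t<N^4P/2\le L/2,\qquad x<L/2 .
\]
Hence $\zeta$ is Lipschitz with compact support. Its support meets the piston only at times in $[T+K,P-K]$, so (E4) applies to $(\eta,q)$ and $\zeta$. Almost everywhere on $\{\zeta>0\}$, \eqref{st2} gives
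\[
\zeta_t\eta+\zeta_xq\le|q-\eta|-2a\eta-C_1a^{-1}I\le-a\eta+Ca^{-1}E .
\]
It follows from \eqref{Esmall} that
\[
\iint_{\{\zeta>0\}}\eta\lesssim N^8L^{-2\alpha-1}\le L^{-2\alpha}.
\]
On $S'$ the bracket defining $\zeta$ is at least
\[
\tfrac12N^{-3}P-N^{-13}P-6N^{-4}P-CN^5>0 .
\]
Since $D^\alpha\lesssim\eta$ and $|S'|\lesssim L^2$, H\"older's inequality yields
\begin{equation}\label{Dsmall}
\iint_{S'}D\lesssim1 .
\end{equation}

\emph{Step 2. Estimates in $L^1$ and $L^4$.} Each time slice of $S'$ is an interval, on which $\int(1-\rho)\,dx=-\int\varphi_x\,dx\le2H$. By \eqref{st3} and \eqref{Dsmall},
\begin{equation}\label{L1}
\iint_{S'}|U-\Ub|\lesssim NP .
\end{equation}
Take a cutoff $0\le\chi\le1$ that equals $1$ on $S_0$, vanishes on $\Omega\setminus S'$, and satisfies $|\nabla\chi|\lesssim1/(\delta P)$. By \eqref{wall}, $\chi\varphi$ vanishes on the piston. Hence $\iint_\Omega[(\chi\varphi)_t\psi_x-(\chi\varphi)_x\psi_t]=0$. Using \eqref{jac}, \eqref{L1} and $|\nabla\psi|\lesssim|U-\Ub|$, we obtain
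\[
\iint\chi J=-\iint\varphi\,(\chi_t\psi_x-\chi_x\psi_t)\lesssim\frac N{\delta P}\,NP=N^5 .
\]
By \eqref{st3} and \eqref{Dsmall}, $\iint_{S_0}|U-\Ub|^4\lesssim N^5$. Interpolating with \eqref{L1} and using \eqref{Gsize},
\[
\iint_{S_0}G\lesssim(NP)^{2/3}(N^5)^{1/3}=N^{7/3}P^{-1/3}P\le N^{-2}P .\qedhere
\]
\end{proof}

\section{Doubling of the displacement}

The copy of $W_\kappa$ that starts at $t_*$ is built recursively from copies of the words $W_k$. We call the time intervals that they occupy \emph{blocks of level $k$}. During all these blocks $Y\le\eps$, so the half-line $x>\eps$ lies to the right of the piston.

\begin{proposition}\label{prop-double}
For $0\le k\le\kappa$ and each block of level $k$, there is a point $Z=(x,t)$, with $t$ in the block and $\eps\le x\le T_k+K$, such that
\[
-\varphi(Z)\ge M_k:=\tfrac12(2^k+1)\,\eps .
\]
If $k\ge1$, then $x\ge K$.
\end{proposition}

\begin{proof}
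For $k=0$, take the point of the piston at the top of the kick and use \eqref{wall}.

Suppose that the statement holds for some $k<\kappa$. Put
\[
T=T_k,\qquad P=N^{13}T,\qquad\Lambda=N^2P^2,\qquad T'=T_{k+1}=N^5P^2 .
\]
Translate time so that the given block of level $k+1$ is $[0,T']$. The intervals $[jP,jP+T]$ in it are blocks of level $k$, and $Y=0$ on the rest of it. Let $Z_j=(x_j,\tau_j)$ be the corresponding points given by the induction hypothesis. We use the indices $j$ for which $[jP,(j+1)P]$ is contained in
\[
\mathcal I=[P,\,T'-\Lambda].
\]
These intervals tile $\mathcal I$, and $|\mathcal I|\ge T'/2$. Let $b(t)=\psi(Y(t),t)$, and let $b_j$ be its mean over $[jP,(j+1)P]$. All points used below lie in $Q$.

\emph{Step 1. The energy near the piston.} Let $R_j=\Omega\cap\{jP\le t\le(j+1)P,\ x\le P\}$. On this set $(j-1)P\le t-x\le(j+1)P+K$. So $R_j$ is covered by the quiet regions $S_{(j-1)P}$ and $S_{jP}$ together with the three strips
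\[
|t-x-iP|\le N^{-3}P,\qquad i=j-1,\ j,\ j+1 .
\]
Lemma \ref{lem-quiet} and \eqref{strip} give
\begin{equation}\label{Rj}
\iint_{R_j}G\lesssim N^{-2}P .
\end{equation}

\emph{Step 2. An upper bound for $A(Z_j)$.} Let $x_j\le x\le P$. Average the inequality $B_x\ge-E$ over the times in $[\tau_j,\tau_j+N^{-2}]$, and integrate it from $x_j$ to $x$. Since $B$ is Lipschitz, \eqref{Esmall} gives
\begin{equation}\label{Bmono}
B(Z_j)\le B(x,\tau_j)+CN^{-2}+N^2\iint_QE\le B(x,\tau_j)+CN^{-2}.
\end{equation}
Now let $jP+2T+K\le t\le(j+1)P$, and take $x=t-\tau_j\in[x_j,P]$. The segment of speed $-1$ from $(x,\tau_j)$ to $(0,t)$ stays to the right of $K$ until time $jP+T$, after which the piston is at rest. So it lies in $\overline{R_j}$. At its endpoint $\varphi=0$, and hence $B=b(t)$. By \eqref{AB} and \eqref{Bmono}, for almost every such $t$,
\[
B(Z_j)\le b(t)+\int_{\tau_j}^tG(t-t',t')\,dt'+CN^{-2}.
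\]
We average over these $t$. The mean of the integral is $\lesssim N^{-2}$ by \eqref{Rj}. The mean of $b$ differs from $b_j$ by at most $CH(T+K)/P\lesssim N^{-2}$. Since $A=B+2\varphi$, the induction hypothesis gives
\begin{equation}\label{AZ}
A(Z_j)\le b_j-2M_k+CN^{-2}.
\end{equation}

\emph{Step 3. The bound spreads over a whole period.} For $t\in[jP,(j+1)P]$, the segment from $Z_j$ to $(\Lambda,t+\Lambda)$ lies in $\{x\ge\eps\}$. Its duration is at most $2\Lambda$, and its speed $v$ satisfies $|v-1|\lesssim P/\Lambda$. The error terms in \eqref{segment} are therefore $\lesssim NP/\Lambda+P^2/\Lambda\lesssim N^{-2}$. By \eqref{AZ},
\[
A(\Lambda,t+\Lambda)\le b_j-2M_k+CN^{-2}\qquad\text{for all }t\in[jP,(j+1)P].
\]
Integrating and summing over $j$, we obtain
\begin{equation}\label{meanA}
\frac1{|\mathcal I|}\int_{\mathcal I+\Lambda}A(\Lambda,t)\,dt\le\frac1{|\mathcal I|}\int_{\mathcal I}b\,dt-2M_k+CN^{-2}.
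\end{equation}

\emph{Step 4. The mean of $\psi$ is almost independent of $x$.} By \eqref{prim} and \eqref{wall},
\[
\psi(\Lambda,t)-b(t)=\int_{Y(t)}^\Lambda m\,dx=\frac d{dt}\Big[\frac{Y(t)^2}2-\int_{Y(t)}^\Lambda\varphi\,dx\Big].
\]
The integral of this over $\mathcal I$ is $O(N\Lambda)$. Replacing $\mathcal I$ by $\mathcal I+\Lambda$ also changes $\int\psi(\Lambda,t)\,dt$ by $O(N\Lambda)$. Since $N\Lambda/T'=N^{-2}$,
\begin{equation}\label{meanpsi}
\frac1{|\mathcal I|}\int_{\mathcal I+\Lambda}\psi(\Lambda,t)\,dt\ge\frac1{|\mathcal I|}\int_{\mathcal I}b\,dt-CN^{-2}.
\end{equation}

Subtract \eqref{meanA} from \eqref{meanpsi}, and recall that $\psi-A=-\varphi$. We find a time $t\in\mathcal I+\Lambda\subset[0,T']$ with
\[
-\varphi(\Lambda,t)\ge2M_k-CN^{-2}\ge2M_k-\eps/2=M_{k+1}.
\]
The second inequality holds for large $N$, uniformly in $k$, because $\eps\ge1/N$. Since $K\le\Lambda\le T'$, the induction is complete.
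\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-word}]
Assume \eqref{H}. Proposition \ref{prop-double} with $k=\kappa$ gives a point of $\mathcal R\cap\{x\ge K\}$ at which
\[
-\varphi>2^{\kappa-1}\eps\ge N\eps=M .
\]
This contradicts \eqref{bound}. Hence \eqref{H} fails, which is \eqref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i) Let $N_j=2^j$ and $t_j=\T_{N_j}^2$ for $j\ge1$. The integers $\T_{N_j}$ increase strictly, so $t_j+\T_{N_j}\le t_{j+1}$. Let $\omega$ contain $V_{N_j}$ from position $t_j$, for each $j$, and zeros elsewhere. Fix an entropy solution. For large $j$ and $\frac{4t_j}{1-s}\le t\le\frac{4t_{j+1}}{1-s}$, Theorem \ref{thm-word} gives
\[
\sup_{\tau\le t}\,(X(\tau)-s\tau)\ge x_*+\eps N_j\ge\eps N_j/2 .
\]
For the same $t$ we have $\log t\le C_\gamma N_j\log N_j$. Hence $\log t/\log\log t\le C_\gamma N_j$, and (i) follows.

(ii) Such an $\omega$ contains arbitrarily long repetitions of each $V_N$. It therefore contains each $V_N$ at arbitrarily late positions. Theorem \ref{thm-word} gives $\limsup_{t\to\infty}(X(t)-st)\ge x_*+\eps N$ for every large $N$. The assertion about random sequences follows from the Borel--Cantelli lemma.

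(iii) Let $N$ be the largest integer with $N^{124rN}\le\ell$. Then $N\ge C_\gamma^{-1}\log\ell/\log\log\ell$, and $N\ge\max\{N_0,1/\eps\}$ for large $\ell$. Append zeros to $V_N$ until its length is $\ell$, and repeat the result periodically. Theorem \ref{thm-word} applies to every sufficiently late period.

(iv) Take a smooth kick $\beta$, as small as desired. Use the motion from (i), but perform $V_{N_j}$ with the kick $N_j^{-1/2}\beta$. Then $Y$ and all its derivatives tend to zero. For large $j$ the height $\eps N_j^{-1/2}$ is at least $1/N_j$. Theorem \ref{thm-word} then gives a time $t\ge t_j/10$ at which $X(t)-st-x_*>\eps N_j^{1/2}$. This proves \eqref{unb}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Amadori, Initial-boundary value problems for nonlinear systems of conservation laws, \emph{NoDEA} 4 (1997), 1--42.

\bibitem{CLPZ} G.-Q. G. Chen, Q. Li, Y. Pu and Y. Zhang, An inverse problem for determining the piston speed from a given Lipschitz leading shock, arXiv:2609.06317.

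\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg, Minimal entropy conditions for Burgers equation, \emph{Quart. Appl. Math.} 62 (2004), 687--700.

\bibitem{DYY} Z. Ding, Q. Yuan and Y. Yuan, Global stability of scalar shocks: a sharp criterion, estimates uniform in viscosity, and shock shifts, arXiv:2612.36475.

\bibitem{D} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, \emph{Comm. Math. Phys.} 91 (1983), 1--30.

\bibitem{L} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm. Pure Appl. Math.} 10 (1957), 537--566.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

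\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994), 415--431.

\bibitem{MR} A. Majda and R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves. I. A single space variable, \emph{Stud. Appl. Math.} 71 (1984), 149--179.

\bibitem{NS} T. Nishida and J. Smoller, Mixed problems for nonlinear conservation laws, \emph{J. Differential Equations} 23 (1977), 244--269.

\bibitem{Q} P. Qu, Time-periodic solutions to quasilinear hyperbolic systems with time-periodic boundary conditions, \emph{J. Math. Pures Appl.} 139 (2020), 356--382.

\bibitem{QWYZ} P. Qu, J. Wang, H. Yu and X. Zhang, On the well-posedness of periodic strong transonic shocks in divergent nozzles, arXiv:2608.27852.

\bibitem{S} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.

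\bibitem{T} S. Takeno, Free piston problem for isentropic gas dynamics, \emph{Japan J. Indust. Appl. Math.} 12 (1995), 163--194.

\bibitem{XYY} Z. Xin, Q. Yuan and Y. Yuan, Asymptotic stability of shock waves and rarefaction waves under periodic perturbations for 1-D convex scalar conservation laws, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1809.09308.

\bibitem{YI} T. Yano and Y. Inoue, Quasisteady streaming with rarefaction effect induced by asymmetric sawtooth-like plane waves, \emph{Phys. Fluids} 8 (1996), 2537--2551.

\bibitem{HY} H. Yuan, Time-periodic isentropic supersonic Euler flows in one-dimensional ducts driving by periodic boundary conditions, \emph{Acta Math. Sci.} 39 (2019), 403--412.

\bibitem{YY} Q. Yuan and Y. Yuan, On Riemann solutions under different initial periodic perturbations at two infinities for 1-d scalar convex conservation laws, \emph{J. Differential Equations} 268 (2020); arXiv:1907.13043.

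\bibitem{Y} Y. Yuan, Nonlinear effects of incoming time-periodic boundary conditions on shock waves for scalar conservation laws, arXiv:2510.26153.

\end{thebibliography}

\end{document}
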